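\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}
\def\fit#1{{\bf F}(#1)}
\def\Aut{{\rm Aut}}
\def\Alt{{\rm Alt}}
\def\Sym{{\rm Sym}}
\def\GG{\mathcal{G}}

\begin{document}

\title[Class sizes and the Fitting index]{The Fitting index of a finite group divides a product of nineteen class sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Finite Groups; Conjugacy Classes; Fitting Subgroup; Permutation Groups}
\subjclass[2020]{20E45, 20B05, 20D25}

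\begin{abstract}
Let $G$ be a finite group with Fitting subgroup $\fit G$. Moret\'o and Wolf proved that, if $G$ is solvable, then $|G:\fit G|$ divides a product of nineteen conjugacy class sizes of $G$. We prove this for every finite group, and we show that four classes suffice when $\fit G=1$. As a consequence, if every class size of a group is a product of at most $k$ primes, then the order of its derived subgroup is a product of at most $10k(20k+1)$ primes.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, and write $x^G$ for the conjugacy class of $x\in G$. The \emph{prime graph} $\Delta(G)$ records which primes, and which products of two primes, divide one of the numbers $|x^G|$. This graph is always dense. Dolfi, Pacifici, Sanus and Sotomayor proved that two complete subgraphs cover its vertices \cite{DPSS1}, and they classified the groups for which it has a cut vertex \cite{DPSS2}. Casolo and Dolfi bounded the number of vertices linearly in terms of the largest number of distinct primes dividing one class size \cite{CD2}.

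These results say that a few classes see a large part of $|G|$, but they do not take exponents into account. A stronger request is to find a bounded number of class sizes whose product is divisible by the whole index of a natural subgroup. The centre is too small for this (Example~\ref{centre}). For the Fitting subgroup $\fit G$ of a \emph{solvable} group, Moret\'o and Wolf \cite{MW} showed that nineteen classes are enough, and Yang \cite{Y} lowered the number to fifteen.

For arbitrary finite groups, the closest result we know treats one prime at a time. Yang and Qian \cite{YQ} proved that $|G:\fit G|_p\leq p^{Ca}$ for an absolute constant $C$, where $p^a$ is the largest power of $p$ dividing a class size. The classes in their argument depend on $p$. Our main result deals with all primes at once, and removes the solvability assumption from the theorem of Moret\'o and Wolf.

\begin{thmA}
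Every finite group $G$ has elements $x_1,\dots,x_{19}$, not necessarily distinct, such that $|G:\fit G|$ divides $|x_1^G|\,|x_2^G|\cdots|x_{19}^G|$.
\end{thmA}

Fifteen of these elements are supplied by Yang's theorem, applied to the solvable radical. The other four come from the following result.

\begin{thmB}
Let $G$ be a finite group with $\fit G=1$. Then there exist $x,y,z,w\in G$ such that $|G|$ divides $|x^G|\,|y^G|\,|z^G|\,|w^G|$.
\end{thmB}

In the solvable case, all the elements needed lie in a bounded term of the Fitting series. The analogous statement for the generalized Fitting series is false (Example~\ref{depth}), because the stabilizers that arise can involve large alternating groups at any depth. We show that a single further class compensates for all of these. In the next statement, a \emph{$k$-colouring} of a set $\Omega$ is a map $\Omega\to\{1,\dots,k\}$, and $H_f$ is the stabilizer of the colouring $f$.

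\begin{thmC}
Let $H$ be a permutation group on a finite set $\Omega$. Then there exist a $5$-colouring $f$ of $\Omega$ and an element $h\in H$ such that $|H_f|$ divides $|h^H|$.
\end{thmC}

The method of carrying several inequivalent colourings along a system of blocks is a known one: see the work of Gluck \cite{Gl} and Dolfi \cite{D}, and also \cite{MW} and \cite{YQ}. What we add is a divisibility condition on stabilizers that survives this induction for \emph{all} permutation groups, and a conjugacy class that matches it.

We close with an application. Let $\omega(n)$ be the number of prime factors of $n$, \emph{counted with multiplicity}. B.H.~Neumann \cite{N} proved that a group with boundedly finite classes has a finite derived subgroup. The next result gives a quantitative conclusion under a hypothesis that puts no bound on the class sizes themselves.

\begin{thmD}
Let $G$ be a group, possibly infinite. Assume that $x^G$ is finite and $\omega(|x^G|)\leq k$ for every $x\in G$. Then the following conclusions hold.
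\begin{enumerate}[\upshape (a)]
\item If $G$ is finite, then $\omega(|G:\fit G|)\leq 19k$.
\item $G'$ is finite, and $\omega(|G'|)\leq 10k(20k+1)$.
\end{enumerate}
\end{thmD}

The quadratic order of growth in (b) is optimal. As for (a), combining \cite{YQ} with \cite{CD2} only gives a bound quadratic in $k$.

We have not determined the best constants in Theorems~A and~B; at least two classes are needed in both. Our proofs use the classification of finite simple groups. Except in the proof of Theorem~D, every group below is finite or is explicitly called algebraic.

\section{Preliminary results}

We use the following two facts repeatedly.

\begin{lemma}\label{basic}
Let $G$ be a group.
\begin{enumerate}[\upshape (a)]
\item If $N\trianglelefteq G$ and $x\in G$, then $|N:\cent Nx|\cdot|(xN)^{G/N}|$ divides $|x^G|$. In particular, every class size of $N$ or of $G/N$ divides a class size of $G$.
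\item If $G=G_0\trianglerighteq G_1\trianglerighteq\cdots\trianglerighteq G_n=1$ and $U\leq G$, then $|U|$ is the product of the orders of the groups $(U\cap G_{i-1})G_i/G_i$, for $1\leq i\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we have $|\cent Gx|=|\cent Nx|\,|\cent GxN/N|$, and $\cent GxN/N$ is a subgroup of $\cent{G/N}{xN}$. For (b), intersect the series with $U$.
\end{proof}

Next comes the solvable case of Theorem~A. It is due to Moret\'o and Wolf \cite{MW}, with the constant of Yang \cite{Y}; the form below is recorded in \cite[Theorem~3.4]{YQ}. We recall how it follows from two orbit theorems. The terms of the ascending Fitting series are denoted by ${\bf F}_i$.

\begin{theorem}\label{solvable}
If $R$ is solvable, then $|R:\fit R|$ divides a product of fifteen class sizes of $R$.
\end{theorem}

\begin{proof}
Let $V$ be a finite faithful completely reducible module, possibly of mixed characteristic, for a solvable group $X$. By \cite{Y}, some $v\in V$ satisfies $\cent Xv\leq{\bf F}_7(X)$. If $X$ is nilpotent, then by \cite{W} there are $u,v\in V$ with $\cent Xu\cap\cent Xv=1$. In that case $|X|$ divides $|u^X|\,|v^X|$, as one sees in each Sylow subgroup.

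Put $F_i={\bf F}_i(R)$, and let $V_i$ be the quotient of $F_i/F_{i-1}$ by the Frattini subgroup of $R/F_{i-1}$. By Gasch\"utz's theorem, $V_i$ is a faithful completely reducible $R/F_i$-module. Its orbits are conjugacy classes of a quotient of $R$. The first result, applied to $V_1$, gives a class size divisible by $|R:F_8|$. For $1\leq i\leq7$, the second result, applied to $F_{i+1}/F_i$ acting on $V_i$, gives two class sizes whose product is divisible by $|F_{i+1}:F_i|$.
\end{proof}

The following theorem combines results of Seress \cite{S} and Dolfi \cite{D}. The exceptions can be read off from \cite[Theorem~1 and Tables~1,~2]{DHM}.

\begin{theorem}\label{primitive}
Let $H$ be a primitive permutation group of degree $m$ that does not contain $\Alt(m)$. Then some $4$-colouring has trivial stabilizer in $H$. Some $3$-colouring has trivial stabilizer too, unless $(H,m)$ is one of
\[({\rm PGL}_2(5),6),\quad({\rm PSL}_3(2),7),\quad({\rm AGL}_3(2),8),\quad(M_{11},11),\quad(M_{12},12).\]
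\end{theorem}

\begin{lemma}\label{orders}
A non-abelian simple group $S$ has at least four distinct element orders, and at least five if $S\not\cong\Alt(5)$.
\end{lemma}

\begin{proof}
By Burnside's theorem, $|S|$ has at least three prime divisors, and there is nothing to prove if it has four or more. Otherwise $S$ is one of $\Alt(5)$, $\Alt(6)$, ${\rm PSL}_2(7)$, ${\rm PSL}_2(8)$, ${\rm PSL}_2(17)$, ${\rm PSL}_3(3)$, ${\rm PSU}_3(3)$, ${\rm PSU}_4(2)$ (see \cite{H}). All but the first contain an element of order $4$ or $9$.
\end{proof}

\section{Proof of Theorem C}

We will compare both $|H_f|$ and $|h^H|$ with the following invariant.

\begin{defn}
For a group $G$, let $\alpha(G)$ be the product of the numbers $(m-3)!$, with one factor for each composition factor of $G$ isomorphic to $\Alt(m)$, $m\geq5$. Composition factors are counted with multiplicity, so $\alpha(G)=\alpha(N)\alpha(G/N)$ whenever $N\trianglelefteq G$.
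\end{defn}

\begin{proposition}\label{class}
Every group $G$ has a class size divisible by $\alpha(G)$.
\end{proposition}

\begin{proof}
Let $T=\Alt(m)$ with $m\geq5$. We first claim that every coset of $T$ in $\Aut(T)$ contains an element $\beta$ such that $(m-3)!$ divides $|T:\cent T\beta|$.

Each coset inside $\Sym(m)$ contains a cycle $\beta$ of length $m$ or $m-1$. For an $m$-cycle, $|\cent T\beta|$ is $m$ if $m$ is odd and $m/2$ if $m$ is even. For an $(m-1)$-cycle, it is $m-1$ if $m$ is even and $(m-1)/2$ if $m$ is odd. In all cases it divides $m(m-1)/2$, so $(m-2)!$ divides $|T:\cent T\beta|$.

If $m=6$ there are two more cosets. Take $\beta$ of order $10$ in ${\rm PGL}_2(9)$, and of order $8$ in $M_{10}$. The indices are $72$ and $90$, both divisible by $3!$. The claim follows.

Now we use induction on $|G|$. Let $M$ be a minimal normal subgroup, and choose $g\in G$ such that $\alpha(G/M)$ divides the class size of $gM$ in $G/M$. By Lemma~\ref{basic}(a), it suffices to find $h\in gM$ such that $\alpha(M)$ divides $|M:\cent Mh|$. We may assume that $M$ is a direct product of copies of some $\Alt(m)$, $m\geq5$.

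Consider a cycle of $g$ on the simple factors of $M$, say of length $l$, and a factor $T$ in it. Multiplying $g$ by an element of $T$ changes the automorphism induced by $g^l$ on $T$ by an arbitrary inner automorphism. It does not affect the action on the other cycles. So we can choose $h\in gM$ such that, for each cycle, $h^l$ induces on the chosen factor an automorphism $\beta$ as in the claim.

The centralizer of $h$ in the product of the $l$ factors of a cycle is isomorphic to $\cent T\beta$. Its index in that product is $|T|^{l-1}|T:\cent T\beta|$, a multiple of $((m-3)!)^l$. Multiplying over the cycles completes the proof.
\end{proof}

Only four colours will be available for factors $\Alt(5)$ in Section~4. For this reason we treat $k=5$ and $k=4$ together, ignoring the prime $2$ in the second case.

\begin{defn}
Fix $k\in\{4,5\}$. For a group $U$, let $\|U\|$ be $|U|$ if $k=5$, and the odd part of $|U|$ if $k=4$. If $H\leq\Sym(\Omega)$, a $k$-colouring $f$ of $\Omega$ is \emph{good} for $H$ if $\|L_f\|$ divides $\alpha(L)$ for every subnormal subgroup $L$ of $H$.
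\end{defn}

The good colourings form a union of $H$-orbits. Including all subnormal subgroups in the definition is what allows us to handle subdirect products.

\begin{proposition}\label{good}
Let $k\in\{4,5\}$, and let $H$ be a permutation group on a non-empty set $\Omega$. Then $H$ has at least $k$ orbits of good $k$-colourings.
\end{proposition}

\begin{proof}
We argue by induction on $m=|\Omega|$. For $B\subseteq\Omega$, let $H^B$ be the group induced on $B$ by the setwise stabilizer of $B$ in $H$.

\smallskip
{\bf Step 1.} {\sl Let $B_1,\dots,B_s$ partition $\Omega$, and let $f$ be a colouring whose restriction to each $B_i$ is good for $H^{B_i}$. If $L$ is subnormal in $H$ and fixes every $B_i$ setwise, then $\|L_f\|$ divides $\alpha(L)$.}

Let $L_i$ be the kernel of $L$ on $B_1\cup\dots\cup B_i$, with $L_0=L$. The group $L_{i-1}$ is subnormal in $H$, hence in the stabilizer of $B_i$. So the group $X_i\cong L_{i-1}/L_i$ that it induces on $B_i$ is subnormal in $H^{B_i}$. The image of $L_f\cap L_{i-1}$ in $X_i$ fixes $f|_{B_i}$. By Lemma~\ref{basic}(b), $\|L_f\|$ divides $\prod_i\alpha(X_i)=\alpha(L)$.

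\smallskip
{\bf Step 2.} {\sl The result holds if $H$ is intransitive.}

Split $\Omega$ into two non-empty invariant sets $B_1$ and $B_2$. By Step~1, good colourings of $B_1$ and $B_2$ combine to a good colouring of $\Omega$. By induction, there are at least $k$ inequivalent choices on $B_1$.

\smallskip
{\bf Step 3.} {\sl The result holds if $H$ is transitive and imprimitive.}

Let $B_1,\dots,B_s$ be a system of blocks with $1<s<m$. Let $N$ be the kernel of the action on the blocks, and use bars for images in $H/N\leq\Sym(s)$. Choose $t_i\in H$ mapping $B_1$ to $B_i$. By induction, $B_1$ has good colourings $c_1,\dots,c_k$ in distinct $H^{B_1}$-orbits.

Given a $k$-colouring $u$ of $\{1,\dots,s\}$, define $f_u$ by transporting $c_{u(i)}$ to $B_i$ along $t_i$. Suppose that $g\in H$ maps $f_u$ to $f_{u'}$, and maps $B_i$ to $B_j$. Then $t_igt_j^{-1}$ stabilizes $B_1$ and maps $c_{u(i)}$ to $c_{u'(j)}$, so $u(i)=u'(j)$. Thus $\overline g$ maps $u$ to $u'$. In particular, inequivalent colourings $u$ give inequivalent colourings $f_u$.

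Now let $u$ be good for $\overline H$, put $f=f_u$, and let $L$ be subnormal in $H$. By the previous paragraph, the image of $L_f$ in $\overline H$ lies in $\overline L_u$. Also, $\|\overline L_u\|$ divides $\alpha(\overline L)$. By Step~1, $\|(L\cap N)_f\|$ divides $\alpha(L\cap N)$. Hence $\|L_f\|$ divides $\alpha(L)$, and $f$ is good. By induction, there are at least $k$ inequivalent choices for $u$.

\smallskip
{\bf Step 4.} {\sl The result holds if $H$ is primitive (or $m=1$).}

The \emph{type} of a colouring $f$ is the $k$-tuple $(|f^{-1}(1)|,\dots,|f^{-1}(k)|)$. It is constant on $H$-orbits. Permuting the colours does not change the stabilizer of $f$, and a non-constant $k$-tuple has at least $k$ distinct rearrangements. So it is enough to find one good colouring of non-constant type.

Suppose that $m\leq4$. If $k=5$, take an injective colouring. If $k=4$, use at most two colours, each at most twice; the stabilizer is then a $2$-group.

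Suppose that $m\geq5$ and $H\geq\Alt(m)$. Give one colour to $m-3$ points, and three further colours to the other three points. A non-trivial subnormal subgroup $L$ is $\Alt(m)$ or $\Sym(m)$, and $|L_f|$ divides $(m-3)!=\alpha(L)$.

In the remaining cases, Theorem~\ref{primitive} gives a colouring with trivial stabilizer that leaves a colour unused, unless $k=4$ and $H$ is one of the five listed groups. Each of these has degree $m\geq6$, and has a set of five points whose pointwise stabilizer is trivial. Colour those points with three colours, used twice, twice and once, and give the fourth colour to all other points. The type is $(2,2,1,m-5)$. The stabilizer acts faithfully on the five points, so it is a $2$-group.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Proposition~\ref{good}, with $k=5$, gives a colouring $f$ such that $|H_f|$ divides $\alpha(H)$. By Proposition~\ref{class}, $\alpha(H)$ divides a class size of $H$.
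\end{proof}

\section{Proof of Theorems A and B}

We first show that two classes suffice for an almost simple group, and that they can be taken in the socle. For groups of Lie type we use elements whose order is a primitive prime divisor. This is a standard device, used for character degrees in \cite{MoT}, for instance.

\begin{proposition}\label{almost}
Let $S$ be a non-abelian simple group. There exist $a,b\in S$ such that $|\cent Xa|\,|\cent Xb|$ divides $|X|$ whenever $S\leq X\leq\Aut(S)$. If $S=\Alt(5)$, we can also require that $2|\cent Xa|\,|\cent Xb|$ divides $|X|$.
\end{proposition}

\begin{proof}
{\bf Step 1.} {\sl The result holds for $S=\Alt(n)$, $n\neq6$.}

If $n$ is odd, let $a$ and $b$ be cycles of lengths $n$ and $n-2$. Their centralizers in $\Sym(n)$ have orders $n$ and $2(n-2)$. If $n\geq8$ is even, take cycles of lengths $n-1$ and $n-3$, with centralizers of orders $n-1$ and $6(n-3)$. In both cases the product of the two orders divides $n!$. Passing to $\Alt(n)$ halves both the group order and the order of the centralizer of $b$. For $n=5$, the quotient $|X|/(|\cent Xa|\,|\cent Xb|)$ is $4$ for both choices of $X$.

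\smallskip
{\bf Step 2.} {\sl It suffices to find $a,b\in S$, a group $D$ with $S\leq D\trianglelefteq\Aut(S)$, and an integer $\gamma$ such that}
\begin{enumerate}[\upshape (i)]
\item {\sl $|\cent{\Aut(S)}aD:D|$ divides $\gamma$;}
\item {\sl $\gamma\,|\cent Ya|\,|\cent Yb|$ divides $|Y|$ whenever $S\leq Y\leq D$.}
\end{enumerate}

Indeed, put $Y=X\cap D$. Then $|\cent Xa|$ divides $\gamma|\cent Ya|$ by (i), and $|\cent Xb|$ divides $|X:Y|\,|\cent Yb|$. Now apply (ii).

\smallskip
{\bf Step 3.} {\sl The result holds for the sporadic groups and the Tits group.}

Take $D=S$ and $\gamma=2$. Condition (i) holds because $|{\rm Out}(S)|\leq2$. Let $r$ be the largest prime divisor of $|S|$, and let $a$ and $b$ have orders $r$ and $3$. By \cite{Atlas}, $\langle a\rangle$ is a self-centralizing Sylow $r$-subgroup, and $|b^S|$ is even. Hence $2r$ divides $|b^S|$, which is (ii).

\smallskip
From now on, $S$ is of Lie type over $\mathbb F_q$, where $q=p^f$. We regard $\Alt(6)$ as ${\rm PSL}_2(9)$, ${\rm PSU}_4(2)$ as ${\rm PSp}_4(3)$, $G_2(2)'$ as ${\rm PSU}_3(3)$, and ${}^2G_2(3)'$ as ${\rm PSL}_2(8)$. Then $S={\bf O}^{p'}(D)$, where $D=\GG^F$ for a simple algebraic group $\GG$ of adjoint type and a Steinberg endomorphism $F$.

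We recall the structure of $\Aut(S)$ from \cite[Theorems 2.5.1 and 2.5.12]{GLS}. The group $D$ is normal in $\Aut(S)$. The standard Frobenius map $\varphi$ of $\GG$, raising coordinates to the $p$-th power, induces a cyclic group $\Phi$ of field automorphisms of order $df$. Here $d=2$ for types ${}^2A_n$, ${}^2D_n$, ${}^2E_6$; $d=3$ for ${}^3D_4$; and $d=1$ otherwise. The subgroup $D\Phi$ is normal in $\Aut(S)$, and we let $\gamma$ be its index. Then $\gamma\in\{1,2,6\}$. If $\gamma>1$, then $S$ is untwisted of rank at least $2$, and $\gamma=6$ only for $S={\rm P}\Omega_8^+(q)$.

\smallskip
{\bf Step 4.} {\sl There exists $a\in S$ satisfying {\rm(i)} such that $\cent Da$ is an abelian $p'$-group.}

Let $c$ be the Coxeter number of $\GG$, that is, the largest degree of its Weyl group. Put $e=c$ if $d=1$. In the other cases, define $e$ by the table.
\[
\begin{array}{c|ccccc}
S&{\rm PSU}_n(q),\ n\text{ odd}&{\rm PSU}_n(q),\ n\text{ even}&{\rm P}\Omega^-_{2n}(q)&{}^2E_6(q)&{}^3D_4(q)\\\hline
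c&n&n&2n-2&12&6\\
e&2n&2n-2&2n&18&12
\end{array}
\]
In all cases $e\geq c$ and $e>dc/2$. By the order formulas, the value at $q$ of the $e$-th cyclotomic polynomial divides $|D|$. On the other hand, every prime other than $p$ dividing the order of a proper parabolic subgroup divides $q^j-1$ for some $j<e$.

Assume first that $p^{fe}-1$ has a primitive prime divisor $\ell$, so that $p$ has order $fe$ modulo $\ell$. Then $\ell>e\geq c$. The fundamental group of $\GG$ has order at most $c$, and $|D:S|$ divides that order. So $S$ contains an element $a$ of order $\ell$, and $a$ lies in no proper parabolic subgroup. By the Borel--Tits theorem \cite[Theorem~3.1.3]{GLS}, $a$ centralizes no non-trivial $p$-element. Thus $\cent Da$ is a $p'$-group.

Since $\ell$ is prime to the order of the fundamental group, $\cent\GG a$ is connected \cite[Proposition~14.20]{MT}. It is reductive and $F$-stable, and its group of $F$-fixed points has order prime to $p$. Hence it is a torus, and $\cent Da$ is abelian.

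To prove (i), it is enough to show that no element $\sigma\in\Phi$ of prime order $t$ fixes the class $a^D$. Suppose that one does. We may take $\sigma$ to be induced by $\varphi^j$, where $j=df/t$. Then the $\GG$-class of $a$ is stable under $\varphi^j$. By the Lang--Steinberg theorem \cite[Theorem~21.11]{MT}, it contains a fixed point of $\varphi^j$. So $\ell$ divides the order of the untwisted group over $\mathbb F_{p^j}$, and therefore divides $p^{ji}-1$ for some $i\leq c$. It follows that
\[fe\leq jc\leq dfc/2,\]
contrary to $e>dc/2$.

If there is no primitive prime divisor, Zsigmondy's theorem shows that $S$ is one of
\[{\rm PSL}_2(p),\quad{\rm PSL}_6(2),\quad{\rm Sp}_6(2),\quad\Omega_8^+(2),\quad{\rm PSL}_2(8),\quad{\rm PSL}_3(4).\]
Take $a$ of order $(p+1)/2$ in the first case, $63$ in the second, and $7$ in the others. Then $\cent Da$ is cyclic of order $p+1$, $63$, $7$, $7$, $7$, $21$ respectively (see \cite{Atlas}).

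In the first four cases $\Phi=1$, so (i) is clear. In ${\rm PSL}_2(8)$, the group $\Phi$ permutes the three classes of elements of order $7$ regularly. For ${\rm PSL}_3(4)$ we have $|\Aut(S):D|=4$ and $\gamma=2$, and the inverse-transpose map interchanges the two $D$-classes of elements of order $7$. So (i) holds in these cases too.

\smallskip
{\bf Step 5.} {\sl With $a$ as in Step~4, there exists $b\in S$ satisfying {\rm(ii)}.}

Let $b$ be a regular unipotent element of $D$. Such elements exist and lie in $S$, and $\cent Db$ is a $p$-group because $\GG$ has trivial centre \cite[Propositions 5.1.5 and 5.1.7]{C}. Thus $|\cent Ya|$ and $|\cent Yb|$ are coprime, and their product divides $|Y|$. As $\gamma$ is squarefree, it remains to check that each prime $t$ dividing $\gamma$ divides the quotient. Recall that $S$ is then untwisted of rank at least $2$.

Suppose that $t=p$. The centre of the standard Sylow $p$-subgroup lies in the product of the root subgroups for non-simple positive roots \cite[Theorem~3.3.1]{GLS}. It therefore contains no regular unipotent element. So $\cent Yb$ is not a Sylow $p$-subgroup of $Y$, as required.

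Suppose that $t\neq p$. Since $\cent Ya$ is abelian, it suffices to see that the Sylow $t$-subgroups of $S$ are non-abelian. If $t=2$, this holds because $S$ contains ${\rm SL}_2(q)$ with $q$ odd. If $t=3$, then $S={\rm P}\Omega_8^+(q)$ contains both ${\rm SL}_3(q)$ and ${\rm SU}_3(q)$, one of which has an extraspecial subgroup of order $27$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
We may assume that $G\neq1$. Its socle is a product $N=S_1\times\dots\times S_n$ of non-abelian simple groups, and $\cent GN=1$. Let $K$ be the kernel of the action of $G$ on the set $\Omega=\{1,\dots,n\}$ of factors, and put $H=G/K$. Let $\Sigma$ be the $H$-invariant set of indices $i$ with $S_i\cong\Alt(5)$.

\smallskip
We start with $x$ and $y$. Put $K_0=K$ and $K_i=\cent K{S_1\cdots S_i}$, so that $K_n=1$. Since $S_i\leq K_{i-1}$, we can identify $X_i=K_{i-1}/K_i$ with a group between $S_i$ and $\Aut(S_i)$. Choose $a_i,b_i\in S_i$ as in Proposition~\ref{almost}, and set
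\[x=a_1\cdots a_n,\qquad y=b_1\cdots b_n.\]
The image of $\cent Kx\cap K_{i-1}$ in $X_i$ centralizes $a_i$. By Lemma~\ref{basic}(b), $|\cent Kx|$ divides $\prod_i|\cent{X_i}{a_i}|$, and similarly for $y$. Hence $2^{|\Sigma|}|\cent Kx|\,|\cent Ky|$ divides $\prod_i|X_i|=|K|$. Since $K\trianglelefteq G$, we obtain
\begin{equation}\label{xy}
2^{|\Sigma|}\,|K|\quad\text{divides}\quad|x^G|\,|y^G|.
\end{equation}

Next we choose $w$. Let $H_0$ be the kernel of $H$ on $\Sigma$; it acts faithfully on $\Omega\setminus\Sigma$. By Proposition~\ref{good}, there is a colouring $f$ of $\Omega$ whose restriction to $\Sigma$ is a good $4$-colouring for $H/H_0$, and whose restriction to $\Omega\setminus\Sigma$ is a good $5$-colouring for $H_0$. (An empty part is ignored.) The $2$-part of $|H/H_0|$ divides that of $|\Sigma|!$, hence it divides $2^{|\Sigma|}$. Therefore $|H_f|$ divides
\[2^{|\Sigma|}\alpha(H/H_0)\alpha(H_0)=2^{|\Sigma|}\alpha(H).\]
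By Proposition~\ref{class} and Lemma~\ref{basic}(a), there exists $w\in G$ such that
\begin{equation}\label{w}
|H_f|\quad\text{divides}\quad2^{|\Sigma|}\,|w^G|.
\end{equation}

Finally we choose $z$. For each isomorphism type $S$ among the $S_i$, use Lemma~\ref{orders} to list distinct element orders $o_1(S),o_2(S),\dots$ of $S$. We list four of them for $\Alt(5)$, and five otherwise. Let $z=z_1\cdots z_n$, where $z_i\in S_i$ has order $o_{f(i)}(S_i)$.

If $g\in\cent Gz$ maps $S_i$ to $S_j$, then $z_i^g=z_j$. So $S_i\cong S_j$ and the orders of $z_i$ and $z_j$ agree, which gives $f(i)=f(j)$. Thus $\cent GzK/K\leq H_f$, and
\begin{equation}\label{z}
|H:H_f|\quad\text{divides}\quad|z^G|.
\end{equation}
Multiplying \eqref{xy}, \eqref{w} and \eqref{z}, and cancelling $2^{|\Sigma|}$, we conclude that $|G|=|K|\,|H_f|\,|H:H_f|$ divides $|x^G|\,|y^G|\,|z^G|\,|w^G|$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
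Let $R$ be the solvable radical of $G$. Then $\fit R=\fit G$ and $\fit{G/R}=1$. By Theorem~\ref{solvable}, $|R:\fit G|$ divides a product of fifteen class sizes of $R$. By Theorem~B, $|G:R|$ divides a product of four class sizes of $G/R$. Each of these nineteen numbers divides a class size of $G$, by Lemma~\ref{basic}(a).
\end{proof}

\section{Discussion of Theorem A, and proof of Theorem D}

We first justify two claims made in the Introduction. The groups in the first example are metabelian, and are in the spirit of those in \cite{CD1}.

\begin{example}\label{centre}
The subgroup $\fit G$ cannot be replaced by $\zent G$ in Theorem~A, whatever the constant.

Let $E$ be elementary abelian of order $2^n$. To the non-trivial homomorphisms $\lambda\colon E\to\{\pm1\}$ assign distinct odd primes $p_\lambda$. Put $G=(\prod_\lambda C_{p_\lambda})\rtimes E$, where $E$ acts on $C_{p_\lambda}$ through $\lambda$. Then $\zent G=1$, and $p_\lambda$ divides $|g^G|$ exactly when $\lambda$ is non-trivial on the image of $g$ in $E$. Any $n-1$ elements of $E$ lie in the kernel of some $\lambda$. So no product of $n-1$ class sizes is divisible by $|G:\zent G|$.
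\end{example}

\begin{example}\label{depth}
There are no constants $c$ and $j$ for which Theorem~A holds with $c$ elements, all taken in the $j$-th term ${\bf F}_j^*(G)$ of the generalized Fitting series.

Let $B$ be the iterated wreath product of $j$ copies of $\Alt(5)$, and put $G=B\wr\Alt(m)$ with $m\geq5$. Then $\fit G=1$, and ${\bf F}_j^*(G)$ is the base group $B^m$. A product of $c$ sizes of classes contained in $B^m$ is at most $|B|^{cm}$. For large $m$, this is smaller than $|G|$.

Thus the element $w$, the only one in our proof that may lie arbitrarily high in $G$, cannot be dispensed with.
\end{example}

\begin{rem}
Let $\chi$ be an irreducible character of $G$, and let $\theta$ be an irreducible constituent of its restriction to $\fit G$. Then $\chi(1)/\theta(1)$ divides $|G:\fit G|$. So, if $\fit G$ is abelian, one product of nineteen class sizes is divisible by \emph{every} irreducible character degree of $G$.
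\end{rem}

For Theorem~D we need two classical facts about a $p$-group $P$. If every class of $P$ has size at most $p^b$, then $|P'|\leq p^{b(b+1)/2}$ \cite{VL}. If $|P|=p^n$, then the Schur multiplier of $P$ has order at most $p^{n(n-1)/2}$ \cite{Gr}.

\begin{proof}[Proof of Theorem~D]
Part (a) is immediate from Theorem~A. For (b), assume first that $G$ is finite. Put $F=\fit G$, $M=[F,G]$ and $s=\omega(|G:F|)$. We estimate the factors of the series
\[1\leq F'\leq M\leq G'\cap F\leq G'.\]

Let $p^{b_p}$ be the largest class size of the Sylow $p$-subgroup of $F$. The product of these numbers is a class size of $F$, so $\sum_pb_p\leq k$. Hence
\[\omega(|F'|)\leq\sum_pb_p(b_p+1)/2\leq k(k+1)/2.\]

The group $G/F$ is generated by the images of $s$ elements $g_1,\dots,g_s$. For the abelian group $A=F/F'$, we have $M/F'=[A,G]=\prod_i[A,g_i]$. Also, $|[A,g_i]|=|A:\cent A{g_i}|$ divides $|g_i^G|$. Hence $\omega(|M:F'|)\leq sk$.

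Since $F/M$ is central in $G/M$, the order of $(G'\cap F)/M$ divides the order of the Schur multiplier of $G/F$. The $p$-part of this multiplier embeds in the multiplier of a Sylow $p$-subgroup of $G/F$. Hence $\omega(|G'\cap F:M|)\leq s(s-1)/2$.

Finally, $\omega(|G':G'\cap F|)\leq s$. Adding the four estimates and using $s\leq19k$, we get
\[\omega(|G'|)\leq\frac{(s+k)(s+k+1)}2\leq10k(20k+1).\]

Now let $G$ be arbitrary, and let $L$ be a normal subgroup generated by finitely many classes of $G$. Then $L$ is finitely generated and has finite classes. So $\zent L$ is finitely generated of finite index in $L$, and $L'$ is finite by Schur's theorem.

Choose a torsion-free subgroup $Z$ of finite index in $\zent L$. The group $L/Z$ is finite, its class sizes divide class sizes of $G$, and its derived subgroup is isomorphic to $L'$. Therefore $\omega(|L'|)\leq10k(20k+1)$.

Choose $L$ so that $\omega(|L'|)$ is as large as possible. Adjoining two more classes to $L$ does not enlarge $L'$. So $L'$ contains every commutator of $G$, and $G'=L'$.
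\end{proof}

\begin{rem}
For an odd prime $p$, the relatively free group of class $2$ and exponent $p$ on $k+1$ generators has class sizes $1$ and $p^k$. Its derived subgroup has order $p^{k(k+1)/2}$. So the bound in Theorem~D(b) is optimal up to a constant factor.

A non-trivial group has no class of size equal to its order, so one class does not suffice in Theorem~A or in Theorem~B. We do not know whether two classes always do.
\end{rem}

\end{document}
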